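\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}

\title[The centralizer of Komuro-expansive flows]{The centralizer of Komuro-expansive flows without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonomo, Rocha and Varandas that a flow commuting with a Komuro-expansive flow is a continuous linear reparameterization of it. The proof uses only first order Taylor expansions and uniqueness of integral curves. It applies to $C^1$ vector fields with non-degenerate singularities, which may be resonant or non-hyperbolic. The theorem was originally stated for every compact invariant set $\Lambda$, and we show by an example that in this generality the continuity at singularities is false. We prove all the other assertions for arbitrary $\Lambda$, together with a necessary and sufficient condition for continuity. The condition always holds if $\Lambda$ is the whole manifold or is transitive.
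\end{abstract}

\maketitle

\section{Introduction}

A question of Smale \cite{Sm} asks whether a typical dynamical system has only the obvious symmetries. For diffeomorphisms, a positive answer in the $C^1$-generic sense was given by Bonatti, Crovisier and Wilkinson \cite{BCW}. The role of expansiveness was noticed by Walters \cite{Wa}: a symmetry close to the identity sends each orbit to a nearby one, and for an expansive system the two must coincide.

For flows, this idea was applied by Kato and Morimoto \cite{KM} in the Anosov case, and by Oka \cite{Oka} to flows that are expansive in the sense of Bowen and Walters. Neither class contains the geometric Lorenz attractor, where regular orbits accumulate on a singularity. Bonomo, Rocha and Varandas \cite{BRV} considered $C^\infty$ flows $\varphi$ that are expansive, in the weaker sense of Komuro \cite{Kom}, on a compact invariant set $\Lambda$ whose singularities are hyperbolic and non-resonant. Their main theorem states that every $C^\infty$ flow commuting with $\varphi_{|\Lambda}$ has the form $\psi_t(x)=\varphi_{A(x)t}(x)$, with $A:\Lambda\to\R$ continuous and constant along orbits. They bound the periods from below, construct a local time change, extend it to all times and prove that it is linear. They then reach the singularities through the theorems of Sternberg, Kopell and Hartman--Grobman.

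The simplest earlier proof that we know, for $\Lambda$ equal to the whole manifold, is due to Leguil, Obata and Santiago \cite{LOS}. They work with the generating vector fields, in class $C^1$ and under a weaker form of expansiveness, and they remove the non-resonance assumption. Their extension of $A$ to the singularities is still dynamical: it requires hyperbolicity, with one argument for saddles and another for sinks and sources. For general $\Lambda$, Han and Wen \cite{HW} construct $A$ on the regular points under a rescaled separation property. Continuous flows are studied by Bakker, Fisher and Hasselblatt \cite{BFH}.

Our purpose is to show that no dynamics is needed at the singularities. If $X$ and $Y$ generate the two flows then $Y=AX$ at regular points. Approaching a singularity $\sigma$ in a direction $v$, one finds that $v$ is an eigenvector of $DX(\sigma)^{-1}DY(\sigma)$ and that $A$ tends to its eigenvalue. When all directions are available this matrix is scalar, so $A$ has a limit at $\sigma$.

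The same computation shows what may go wrong when $\Lambda$ provides too few directions. In fact, \emph{the statement of \cite{BRV} is false for some proper subsets $\Lambda$}, as Example~\ref{ex:counter} shows, and so it cannot be proved word for word. We obtain its conclusion in every case in which it is true, and we identify these cases.

Section~\ref{sec:statements} contains the definitions and the statements, and Section~\ref{sec:flows} the proofs. The counterexample and two applications are given in Section~\ref{sec:examples}.

\section{Preliminaries and statement of the results}\label{sec:statements}

\subsection{Preliminaries}

We fix a compact Riemannian manifold $M$ of dimension $n$, without boundary, a vector field $X\in\mathfrak X^1(M)$ with flow $\varphi=(\varphi_t)_{t\in\R}$, and a compact $\varphi$-invariant set $\Lambda\subset M$. The set of regular points of $\Lambda$ is $\Lambda^*=\{x\in\Lambda: X(x)\neq0\}$.

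\subsubsection{Singularities}

A singularity $\sigma$ of $X$ is \emph{non-degenerate} if $DX(\sigma)$ is invertible. Hyperbolic singularities are non-degenerate, and non-degenerate singularities are isolated zeros of $X$.

Near a singularity $\sigma\in\Lambda$ we always work in a chart in which $\sigma=0\in\R^n$. The set $\cT_\sigma\Lambda$ of \emph{tangent directions} of $\Lambda$ at $\sigma$ consists of all limits of sequences $x_k/\|x_k\|$ with $x_k\in\Lambda\setminus\{\sigma\}$ and $x_k\to\sigma$. The rays of $T_\sigma M$ spanned by these vectors do not depend on the chart. If $\sigma$ is an interior point of $\Lambda$ then $\cT_\sigma\Lambda$ is the whole unit sphere.

\subsubsection{Expansiveness}

\begin{definition}\label{def:komuro}
The flow $\varphi$ is \emph{Komuro-expansive in $\Lambda$} if to each $\vep>0$ corresponds a $\delta>0$ with the following property. Whenever $x,y\in\Lambda$ and an increasing homeomorphism $h:\R\to\R$ satisfy $d(\varphi_t(x),\varphi_{h(t)}(y))<\delta$ for all $t$, one has $\varphi_{h(t_0)}(y)\in\varphi_{[t_0-\vep,\,t_0+\vep]}(x)$ for some $t_0\in\R$.
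\end{definition}

Our proof uses only the case $h=\mathrm{id}$, which says that for $x,y\in\Lambda$
\begin{equation}\label{eq:kin}
d(\varphi_t(x),\varphi_t(y))<\delta\ \text{ for all } t\in\R
\quad\Longrightarrow\quad y\in\varphi_{[-\vep,\,\vep]}(x).
\end{equation}
This weaker property is known as kinematic expansiveness.

\subsubsection{Centralizers}

For $1\le r\le\infty$, the \emph{centralizer} $\cZ^r(\varphi_{|\Lambda})$ consists of the flows $\psi$ on $\Lambda$ that commute with $\varphi_{|\Lambda}$ and are the restriction of the flow of some $Y\in\mathfrak X^r(M)$. As in \cite{HW}, no commutation is required outside $\Lambda$. The existence of $Y$ is no restriction on a $C^\infty$ flow given only on $\Lambda$ or near $\Lambda$, since its velocity along $\Lambda$ extends to $M$ by a partition of unity. Clearly $\cZ^\infty(\varphi_{|\Lambda})\subset\cZ^1(\varphi_{|\Lambda})$.

\subsection{Statement of the results}

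\begin{theorem}\label{thm:main}
Assume that $\varphi$ is Komuro-expansive in $\Lambda$ and that its singularities in $\Lambda$ are non-degenerate. Let $\psi\in\cZ^1(\varphi_{|\Lambda})$ be generated by $Y$. Then there is a function $A:\Lambda\to\R$, constant along the orbits of $\varphi$, such that
\begin{equation}\label{eq:rep}
\psi_t(x)=\varphi_{A(x)t}(x)\qquad\text{for all }(t,x)\in\R\times\Lambda,
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] $A$ is continuous at every regular point and at every singularity interior to $\Lambda$. In particular, $A$ is continuous if $\Lambda=M$.
\item[(ii)] $A$ is continuous at a singularity $\sigma\in\Lambda$ if and only if there is $c\in\R$ such that
\begin{equation}\label{eq:crit}
DY(\sigma)v=c\,DX(\sigma)v\qquad\text{for all }v\in\cT_\sigma\Lambda.
\end{equation}
If there is no such $c$, then no function satisfying \eqref{eq:rep} is continuous at $\sigma$.
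\end{itemize}
\end{theorem}

The next corollary lists situations in which continuity is automatic. For a hyperbolic singularity $\sigma$, we write $W^s_\loc(\sigma)$ and $W^u_\loc(\sigma)$ for the sets of points whose forward, respectively backward, orbit stays in a fixed small neighborhood of $\sigma$.

\begin{corollary}\label{cor:cases}
In Theorem~\ref{thm:main}, the function $A$ is continuous on all of $\Lambda$ in each of the following cases.
\begin{itemize}
\item[(a)] $\Lambda=M$. If moreover $X$ and $Y$ are $C^\infty$, then so is $A$.
\item[(b)] $\Lambda$ has a dense orbit. In this case $A$ is constant.
\item[(c)] Every singularity $\sigma\in\Lambda$ is hyperbolic, the set $W_\sigma=W^s_\loc(\sigma)\cup W^u_\loc(\sigma)$ is contained in $\Lambda$, and $\sigma\in\overline{\Lambda\setminus W_\sigma}$ if $\sigma$ is a saddle.
\end{itemize}
\end{corollary}

Let us compare these statements with \cite{BRV}. The hypotheses made there imply those of Theorem~\ref{thm:main}. The extension argument of \cite[Subsection~3.5]{BRV} evaluates $A$ on entire local stable and unstable manifolds, and on orbits passing near a saddle, although these need not lie in $\Lambda$. If they do, we are in case (c). Thus the corollary covers every set $\Lambda$ to which that argument applies.

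\section{Centralizer of Komuro-expansive flows}\label{sec:flows}

We prove Theorem~\ref{thm:main} in two steps, and keep its hypotheses throughout the section. The first step is the argument of Walters in infinitesimal form; the formula for $A$ and the proof of its invariance are those of \cite[Lemma~2.2]{LOS}. The idea of comparing $DX(\sigma)$ with $DY(\sigma)$ in the second step should also be credited to \cite[Section~3]{LOS}, where it is applied along orbits that converge to a sink. Our simplification is to apply it along arbitrary sequences, which makes the type of the singularity irrelevant.

\subsection{The reparameterization at regular points}

\begin{lemma}\label{le:regular}
The field $Y$ vanishes at the singularities of $X$ in $\Lambda$. On $\Lambda^*$, the continuous function $A=\langle Y,X\rangle/\|X\|^2$ is constant along orbits and satisfies $Y=AX$ and \eqref{eq:rep}.
\end{lemma}

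\begin{proof}
Fix $x\in\Lambda$. For $k\ge1$, let $\delta_k$ correspond to $\vep=1/k$ in \eqref{eq:kin}, and choose $0<s_k<1/k$ with $s_k\max\|Y\|<\delta_k$. For all $t\in\R$,
\[
d\big(\varphi_t(x),\varphi_t(\psi_{s_k}(x))\big)=d\big(\varphi_t(x),\psi_{s_k}(\varphi_t(x))\big)<\delta_k .
\]
Hence $\psi_{s_k}(x)=\varphi_{\tau_k}(x)$ for some $|\tau_k|\le1/k$. If $X(x)=0$, this gives $\psi_{s_k}(x)=x$ for all $k$, so $Y(x)=0$. If $X(x)\ne0$, we expand both sides in a chart at $x$:
\[
s_k\big(Y(x)+o(1)\big)=\tau_k\big(X(x)+o(1)\big)\qquad\text{as }k\to\infty.
\]
Then $\tau_k/s_k$ is bounded, and passing to a convergent subsequence shows that $Y(x)$ is a multiple of $X(x)$. So $Y=AX$ on $\Lambda^*$.

For $x\in\Lambda^*$, differentiating $\psi_s(\varphi_t(x))=\varphi_t(\psi_s(x))$ at $s=0$ gives
\[
Y(\varphi_t(x))=D\varphi_t(x)Y(x)=A(x)\,D\varphi_t(x)X(x)=A(x)\,X(\varphi_t(x)).
\]
Therefore $A(\varphi_t(x))=A(x)$, and $t\mapsto\varphi_{A(x)t}(x)$ is the integral curve of $Y$ through $x$. This is \eqref{eq:rep}.
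\end{proof}

\subsection{The reparameterization at singular points}

Let $\sigma\in\Lambda$ be a singularity and put $L=DX(\sigma)^{-1}DY(\sigma)$.

\begin{lemma}\label{le:singular}
If $x_k\in\Lambda^*$, $x_k\to\sigma$ and $x_k/\|x_k\|\to v$, then $A(x_k)$ converges to a real number $a$, and $Lv=av$.
\end{lemma}

\begin{proof}
Both fields vanish at $\sigma=0$, so
\[
\frac{X(x_k)}{\|x_k\|}\to DX(\sigma)v\neq0
\qquad\text{and}\qquad
A(x_k)\,\frac{X(x_k)}{\|x_k\|}=\frac{Y(x_k)}{\|x_k\|}\to DY(\sigma)v .
\]
Taking inner products with $DX(\sigma)v$ shows that $A(x_k)$ has a finite limit $a$. Then $DY(\sigma)v=a\,DX(\sigma)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $A$ on $\Lambda^*$ by Lemma~\ref{le:regular}. There is no other choice, because differentiating \eqref{eq:rep} at $t=0$ gives $Y=AX$. A singularity $\sigma\in\Lambda$ is fixed by both flows, so \eqref{eq:rep} holds at $\sigma$ for any value of $A(\sigma)$. All other points of $\Lambda$ near $\sigma$ are regular.

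Suppose that \eqref{eq:crit} holds for some $c$, and set $A(\sigma)=c$. By compactness of the unit sphere, every sequence in $\Lambda^*$ tending to $\sigma$ has a subsequence as in Lemma~\ref{le:singular}, and along it $A$ tends to $c$. So $A$ is continuous at $\sigma$.

Suppose that there is no such $c$, and set $A(\sigma)=0$. By Lemma~\ref{le:singular} all tangent directions are eigenvectors of $L$, so two of them have different eigenvalues. Then $A$ has different limits along two sequences in $\Lambda^*$ tending to $\sigma$, and no value at $\sigma$ makes it continuous. This proves (ii).

Finally, if $\sigma$ is interior to $\Lambda$ then every unit vector is an eigenvector of $L$. Hence $L$ is a multiple of the identity and \eqref{eq:crit} holds. This proves (i).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cases}}

(a) Continuity is part of the theorem. If $X$ and $Y$ are $C^\infty$, then so is $A=\langle Y,X\rangle/\|X\|^2$ at regular points. At a singularity $\sigma$, smoothness is an elementary instance of de Rham's division lemma \cite{dR}, which we check directly. In a chart, $X$ maps a neighborhood of $\sigma$ diffeomorphically onto a ball centered at $0\in\R^n$. On this ball, $Z=Y\circ X^{-1}$ and $a=A\circ X^{-1}$ satisfy $Z(u)=a(u)u$. The first component $Z_1(u)=a(u)u_1$ vanishes when $u_1=0$, so
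\[
a(u)=\int_0^1\partial_1Z_1(\theta u_1,u_2,\dots,u_n)\,d\theta
\]
for $u_1\neq0$, and by continuity for all $u$. The right hand side is $C^\infty$.

\smallskip
(b) If the dense orbit is a singularity then $\Lambda$ is a point. Otherwise $A$ equals a constant $c$ on that orbit, and by continuity on $\Lambda^*$. Then \eqref{eq:rep} holds with $A\equiv c$.

\smallskip
(c) Sinks and sources are interior points of $\Lambda$, so let $\sigma$ be a saddle, with hyperbolic splitting $E^s\oplus E^u$. By the stable manifold theorem, $W^s_\loc(\sigma)$ and $W^u_\loc(\sigma)$ are, near $\sigma$, submanifolds of class $C^1$ tangent to $E^s$ and $E^u$. All unit vectors of these two spaces are therefore tangent directions. By Lemma~\ref{le:singular}, $L$ acts on them as scalars $c_s$ and $c_u$. It suffices to find a tangent direction $v=v^s+v^u$ with both components nonzero: since $v$ is an eigenvector, this forces $c_s=c_u$, and \eqref{eq:crit} follows.

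Choose coordinates in which $E^s\perp E^u$ and the quadratic form $\langle DX(\sigma)w,w\rangle$ is negative definite on $E^s$ and positive definite on $E^u$. Along orbits near $\sigma$, the norm $\|x^s\|$ then decreases as long as $\|x^u\|\le\|x^s\|$. Take $x\in\Lambda\setminus W_\sigma$ close to $\sigma$, and assume that $\|x^u\|\le\|x^s\|$; the other case is symmetric under time reversal. The forward orbit of $x$ does not stay near $\sigma$, so it contains a point $y$ with $0<\|y^u\|=\|y^s\|\le\|x^s\|$. Letting $x\to\sigma$, we obtain a tangent direction with $\|v^s\|=\|v^u\|$. \qed

\section{Examples and applications}\label{sec:examples}

We first show that condition \eqref{eq:crit} may fail under all the hypotheses of \cite{BRV}.

\begin{example}[A discontinuous reparameterization]\label{ex:counter}
On the flat torus $M=(\R/2\pi\mathbb Z)^2$ consider the analytic vector fields
\[
X=-\sin x\,\partial_x-\sqrt2\,\sin y\,\partial_y,\qquad Y=-\sin x\,\partial_x .
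\]
They commute on $M$, and both flows preserve the union of two circles
\[
\Lambda=\{y=0\}\cup\{x=0\}.
\]
So $Y$ generates an element $\psi$ of $\cZ^\infty(\varphi_{|\Lambda})$.

The singularities of $X$ in $\Lambda$ are $(0,0)$, $(\pi,0)$ and $(0,\pi)$, with eigenvalues $\{-1,-\sqrt2\}$, $\{1,-\sqrt2\}$ and $\{-1,\sqrt2\}$. They are hyperbolic. They are also non-resonant, because the two eigenvalues of each are real with irrational ratio. The rest of $\Lambda$ consists of the orbits of the four points $(\pm\pi/2,0)$ and $(0,\pm\pi/2)$, which we call midpoints.

We claim that $\varphi$ is Komuro-expansive in $\Lambda$. Let $\vep>0$. For each midpoint $m$, the arc $\varphi_{[-\vep,\vep]}(m)$ is a neighborhood of $m$ in $\Lambda$. Choose $0<\delta<\pi$ so that $\Lambda\cap B(m,\delta)\subset\varphi_{[-\vep,\vep]}(m)$ for all four midpoints. Let $p,q\in\Lambda$ and an increasing homeomorphism $h$ of $\R$ satisfy $d(\varphi_t(p),\varphi_{h(t)}(q))<\delta$ for all $t$. If $p$ and $q$ are both singular then $p=q$, since $\delta<\pi$. Otherwise, as $h$ is onto, there is $t_0$ for which one of the points $\varphi_{t_0}(p)$ and $\varphi_{h(t_0)}(q)$ is a midpoint $m$. The other then lies in $\varphi_{[-\vep,\vep]}(m)$. In either case $\varphi_{h(t_0)}(q)\in\varphi_{[t_0-\vep,\,t_0+\vep]}(p)$, which proves the claim.

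Any function $A$ satisfying \eqref{eq:rep} satisfies $Y=AX$. Hence $A=1$ at the regular points of $\{y=0\}$ and $A=0$ at the regular points of $\{x=0\}$. It cannot be continuous at $(0,0)$.
\end{example}

By \eqref{eq:kin}, this flow on $\Lambda$ is also kinematic expansive. So the continuity of the reparameterization asserted in Theorem~1.2 of the arXiv version of \cite{BFH} fails at fixed points as well. The example does not affect the results of \cite{BFH,BRV} for transitive flows.

\begin{example}[Lorenz attractors]
Singular-hyperbolic attractors of three-dimensional flows, among them the geometric Lorenz attractors, have a dense orbit and hyperbolic singularities by definition. They are Komuro-expansive by \cite[Theorem~A]{APPV}. For such an attractor $\Lambda$, Corollary~\ref{cor:cases}(b) shows that $\cZ^1(\varphi_{|\Lambda})$ consists of the flows $(\varphi_{ct})_{t\in\R}$ with $c\in\R$, whatever the resonances. A different proof, based on the density of hyperbolic periodic orbits, is given in \cite{BV}.
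\end{example}

\begin{example}[Dense stable manifolds]
Let $\Lambda=M$ in Theorem~\ref{thm:main}. Being continuous and invariant, $A$ equals $A(\sigma)$ on the set $W^s(\sigma)$ of points whose forward orbit tends to the singularity $\sigma$. There are finitely many singularities, so $A$ takes finitely many values on $\overline{\bigcup_\sigma W^s(\sigma)}$, and it is constant on each connected component of this set. If $M$ is connected and the union of these stable sets is dense, we recover the conclusion of \cite{BRV} that every commuting flow is of the form $(\varphi_{ct})_{t\in\R}$.
\end{example}

\end{document}
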